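\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{fact}
 {\par\medskip\noindent\refstepcounter{equation}\textup{(\theequation)}\ \itshape\ignorespaces}
 {\par\medskip}

\begin{document}

\title{An Elementary Inaccessible Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dunwoody's theorem that some inaccessible, locally finite, vertex transitive graph is quasi-isometric to no Cayley graph. The example is new and has degree seven.
\end{abstract}

\maketitle

\section{Introduction}

Write $VX$ for the vertex set of a connected, locally finite graph $X$, and $d$ for its path metric. A one-way infinite path is called a {\it ray}. A finite set $S\subseteq VX$ {\it separates} two rays if they have tails in different components of $X\setminus S$. Rays that no finite set separates are equivalent, and the equivalence classes are the {\it ends} of $X$. Following Thomassen and Woess \cite{TW}, we call $X$ {\it accessible} if there is a uniform bound on the number of vertices needed to separate two distinct ends, and {\it inaccessible} otherwise.

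Cayley graphs will always be taken with respect to finite generating sets. It is proved in \cite{TW} that a Cayley graph is accessible exactly when its group is accessible, that is, cannot be split indefinitely over finite subgroups. The first inaccessible finitely generated group was found by Dunwoody \cite{D1}.

A map $f:VX\to VY$ is a {\it quasi-isometry} if it distorts distances by at most a fixed multiplicative and a fixed additive constant, and all of $VY$ is within bounded distance of its image. There is then a quasi-isometry $\bar f:VY\to VX$ such that $\bar ff$ moves vertices a bounded distance. A question of Woess \cite{SW,Wo} was whether Cayley graphs account for all the quasi-isometry classes of connected, locally finite, vertex transitive graphs. Diestel and Leader \cite{DL} proposed counterexamples, and Eskin, Fisher and Whyte \cite{EFW} confirmed them by the method of coarse differentiation. Those graphs have one end, so they are accessible. The main result of Dunwoody's paper \cite{D2} is the following.

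\medskip
\noindent{\it There is a connected, locally finite, vertex transitive graph which is inaccessible and is not quasi-isometric to any Cayley graph.}
\medskip

The argument in \cite{D2} starts from a group $G\cong A*_CG$ of Dunwoody and Jones \cite{DJ}. It studies a coset graph of $G$ through an infinite sequence of folds, and then analyses the ends and the successive splittings of a hypothetical group quasi-isometric to that graph. Here we prove the theorem with a different graph $X$. The only results we quote are the basic facts on amalgamated products. In particular we use no previously known inaccessible group, no form of Stallings' theorem, and nothing from \cite{D2} or \cite{EFW}.

The graph $X$ is made of copies of $T\times\Z$, which we call sheets, where $T$ is the trivalent tree with a preferred end. The sheets are joined by two kinds of edges. Edges of the first kind produce pairs of sheets whose ends are distinct but need at least $2^j$ vertices to separate them. Edges of the second kind join two sheets along a horocycle of $T$. If a group were quasi-isometric to $X$, the pigeonhole principle would give exponentially many (in $m$) elements that almost preserve both of these sheets. Each of them would have to push a fixed path of length $O(m)$ through a fixed set of $O(m)$ vertices, and only $O(m^2)$ elements can do that. This second half of the proof does not need the edges of the first kind, so on its own it gives a short answer to the question of Woess.

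Several of the ideas come from earlier work. Trivalent trees in which vertices of equal height are joined outside the tree are a feature of the graph in \cite{D2}. Our tree of finite groups is modelled on the infinite chain of finite groups in \cite{D1} (see also \cite{Wi}), and the bound $2^j$ is the usual count of leaves in an alternating AND--OR tree. The imbalance between ancestors and descendants in $T$ is what lies behind the examples of \cite{DL}. Trapping a highly connected space near one piece of a tree of spaces, and then passing to the coarse stabilizer of that piece, is a standard strategy; see \cite{MSW,BGT}, and \cite{GT} for lamplighter graphs, which $X$ resembles. The parity argument for \eqref{grid} is also standard; compare \cite{Ti}.

\section{The graph}

Let $T$ be the $3$-regular tree, oriented so that each vertex has one parent and two children. Fix a height function $VT\to\Z$ that increases by one from child to parent. Let $Z$ be the Cartesian product of $T$ with the line $\Z$, so that
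\[
d\big((v,i),(v',i')\big)=d(v,v')+|i-i'|.
\]
The children of $(v,i)$ are the vertices $(v',i)$ with $v'$ a child of $v$. A {\it level} is the set of all $(v,i)$ with a given $i$ and a given height of $v$. A {\it cell of rank $n\ge 0$} is the set of $2^n$ descendants lying $n$ generations below some vertex of $Z$, its {\it apex}. We identify cells of rank $0$ with vertices. A cell of positive rank $n$ is the disjoint union of two cells of rank $n-1$, its {\it halves}. Two vertices of a level are within distance $2n$ if and only if they lie in the same cell of rank $n$.

We first define a group $W$. It has a generator $x_c$ for each cell $c$ and a generator $s_L$ for each level $L$. The relations say that every generator has square $1$ and that, for each cell $c$ with halves $c'$ and $c''$,
\begin{equation}\label{rel}
\begin{aligned}
x_c&=x_{c'}x_{c''}&&\text{if $c$ has odd rank,}\\
x_c&=x_{c'}=x_{c''}&&\text{if $c$ has even rank.}
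\end{aligned}
\end{equation}
In the first case $x_{c'}$ and $x_{c''}$ commute, so the order of the halves is immaterial. For $z\in VZ$, write $s_z=s_L$, where $L$ is the level containing $z$. By \eqref{rel}, the elements $x_z$ and $s_z$ with $z\in VZ$ generate $W$.

Each relation involves only one level, so $W$ is the free product of groups $W_L=\langle s_L\rangle*P_L$, where $P_L$ is generated by the $x_c$ with $c\subseteq L$. Joining each cell of $L$ to its halves gives a tree, and the presentation of $P_L$ is that of a tree product over this tree (Fig.~\ref{fig}). The vertex group at $c$ is the Klein four-group $\{1,x_c,x_{c'},x_{c''}\}$ if $c$ has odd rank, and is $\{1,x_c\}$ otherwise. The group of the edge going up from $c$ is $\{1,x_c\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=.95]
\foreach \i in {1,...,8} {\node (a\i) at (\i,0) {$\langle x_{\i}\rangle$};}
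\node (b1) at (1.5,1) {$\langle x_1,x_2\rangle$};
\node (b2) at (3.5,1) {$\langle x_3,x_4\rangle$};
\node (b3) at (5.5,1) {$\langle x_5,x_6\rangle$};
\node (b4) at (7.5,1) {$\langle x_7,x_8\rangle$};
\node (c1) at (2.5,2) {$\langle x_1x_2\rangle=\langle x_3x_4\rangle$};
\node (c2) at (6.5,2) {$\langle x_5x_6\rangle=\langle x_7x_8\rangle$};
\node (d1) at (4.5,3) {$\langle x_1x_2,\,x_5x_6\rangle$};
\draw (a1)--(b1)--(a2) (a3)--(b2)--(a4) (a5)--(b3)--(a6) (a7)--(b4)--(a8);
\draw (b1)--(c1)--(b2) (b3)--(c2)--(b4) (c1)--(d1)--(c2);
\draw[dashed] (d1)--(4.5,3.8);
\end{tikzpicture}
\caption{The tree of groups below a cell $\{1,\dots,8\}$ of rank $3$}\label{fig}
\end{figure}

We use the following facts from \cite[Chapter I, \S1 and \S4]{Se}. The vertex groups embed in a tree product. Deleting an edge expresses a tree product as the amalgam of the two resulting tree products over the group of that edge. In an amalgam $A*_CB$, a non-empty product of factors taken alternately from $A\setminus C$ and $B\setminus C$ is never $1$. In particular, for each cell $c$,
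\begin{equation}\label{split}
W=A_c*_{\{1,x_c\}}B_c ,
\end{equation}
where $A_c$ is generated by the $x_e$ with $e\subseteq c$, and $B_c$ contains all the other generators of $W$.

Now let $X$ be the graph with vertex set $W\times VZ$ in which the neighbours of $(w,z)$ are
\[
(wx_z,z),\qquad (ws_z,z),\qquad\text{and}\qquad (w,z')\ \text{ for $z'$ adjacent to $z$ in $Z$.}
\]
It has degree $7$, and it is connected because the $x_z$ and $s_z$ generate $W$. The group $W$ acts on $X$ by left multiplication in the first coordinate. Let $\alpha$ be an automorphism of $Z$ given by an orientation preserving automorphism of $T$ and a translation of $\Z$. It permutes the levels and the cells, respecting ranks and halves. So it induces an automorphism of $W$, and $(w,z)\mapsto(\alpha w,\alpha z)$ is an automorphism of $X$. These $\alpha$ act transitively on $VZ$, and therefore $X$ is vertex transitive.

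We call $Z_w=\{w\}\times Z$ a {\it sheet}, and we identify $Z_1$ with $Z$. The projection $X\to Z$ does not increase distances, so each sheet is isometrically embedded. The rays $\{(w,v,i)\mid i\ge0\}$ with $v\in VT$ all belong to one end $\omega_w$, since any two of them are joined by infinitely many disjoint paths.

Splittings of $W$ give separating sets in $X$, as follows.

\begin{fact}\label{cut}
Let $W=A*_CB$ and $F\subseteq VZ$. Suppose that $x_z,s_z\in A\cup B$ for every $z$, and that $x_z,s_z\in B$ for $z\notin F$. Let $U$ be the set of non-empty products of factors taken alternately from $A\setminus C$ and $B\setminus C$, starting with $A\setminus C$. Then $U\times VZ$ is disjoint from $Z$, and every path from $U\times VZ$ to its complement meets $C\times F$.
\end{fact}

Indeed $1\notin U$, and multiplying out shows that $UB\subseteq U$ and $UA\subseteq U\cup C$. An edge leaving $U\times VZ$ goes from some $(w,z)$ to $(wa,z)$, where $a\in\{x_z,s_z\}$, $w\in U$ and $wa\notin U$. Then $a\notin B$. Hence $z\in F$ and $a\in A$, and so $wa\in C$. This proves \eqref{cut}.

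\medskip

We can now show that $X$ is inaccessible. Let $c$ be a cell of rank $2j+1$ and let $e$ be one of its halves. Apply \eqref{cut} to the splitting \eqref{split}, with $F=c$. Since $x_e\in A_c\setminus\{1,x_c\}$, every path from $Z_{x_e}$ to $Z$ meets the finite set $\{1,x_c\}\times c$. Thus $\omega_{x_e}\ne\omega_1$.

Let $S$ be any finite set separating these two ends. Let $H$ consist of those $a\in W$ such that, for all $w\in W$, the set $S$ does not separate $\omega_w$ from $\omega_{wa}$. This is a subgroup of $W$. Call a cell {\it bad} if its generator is not in $H$, so that $e$ is bad. By \eqref{rel}, a bad cell of odd rank has at least one bad half, and a bad cell of positive even rank has two. As $e$ has rank $2j$, it contains at least $2^j$ bad vertices.

If $z=(v,i)$ is bad, then $S$ contains a vertex with $T$-coordinate $v$. For otherwise, for every $w$, the two lines $\{(w,v)\}\times\Z$ and $\{(wx_z,v)\}\times\Z$ would miss $S$. They are joined by an edge, so we would have $x_z\in H$. Distinct vertices of $e$ have distinct $T$-coordinates, and hence $|S|\ge2^j$. Since $j$ is arbitrary, $X$ is inaccessible.

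\medskip

We turn to quasi-isometries. Write $N_r(Y)$ for the set of vertices within distance $r$ of $Y$. An {\it $r$-chain} is a finite sequence of vertices in which consecutive terms are within distance $r$. Levels are regarded as subsets of the sheet $Z\subseteq X$.

\begin{fact}\label{chain}
If $L$ is a level and $r$ is a positive integer, then every $r$-chain in $N_r(L)$ has diameter at most $6r$.
\end{fact}

To see this, move each term by at most $r$ into $L$. Consecutive terms are then within distance $3r$, so they lie in the same cell of rank $2r$. Thus all the new terms lie in one such cell, which has diameter $4r$, and \eqref{chain} follows.

A set without long chains cannot cut a plane into two large pieces.

\begin{fact}\label{grid}
Colour the vertices of the square grid $\Z^2$ with two colours, and call an edge mixed if its endpoints differ in colour. Let $E$ be a set containing the endpoints of all mixed edges, and suppose that every $2$-chain in $E$ has diameter at most $D$. If $p$ and $q$ differ in colour, then one of them is within distance $D$ of $E$.
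\end{fact}

Divide $E$ into classes, two vertices being in the same class if a $2$-chain in $E$ joins them. Each mixed edge has both endpoints in one class, and we assign it to that class. Fix a path from $p$ to $q$. It has an odd number of mixed edges, and so an odd number from some class $E'$. A unit square has an even number of mixed edges, all from one class. Every closed walk is a sum of unit squares modulo $2$, so it uses mixed edges from $E'$ an even number of times. Therefore every path from $p$ to $q$ meets $E'$. But $E'$ lies in the ball of radius $D$ about one of its vertices, and the complement of a ball in the grid is connected. So this ball contains $p$ or $q$, which proves \eqref{grid}.

For a level $L$, apply \eqref{cut} with $A=W_L$, with $B$ the free product of the other $W_{L'}$, and with $C=1$ and $F=L$. Call the resulting set $U\times VZ$ the {\it branch} $X_L$. It contains $Z_{s_L}$, it is disjoint from $Z$, and every path from $X_L$ to its complement meets $L$. Each vertex $(w,z)$ outside $Z$ lies in a branch, determined by the first syllable of $w$ in the free product of the $W_L$.

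Given an integer $K\ge1$, put
\[
D=13K^2,\qquad R=K(D+1),\qquad \lambda=5R.
\]
Call a map $\phi$ between vertex sets a {\it $K$-embedding} if, for all $p$ and $q$,
\[
d(p,q)/K-K\le d(\phi p,\phi q)\le K\,d(p,q).
\]
The next statement says that two points are enough to hold an embedded copy of $Z$ close to a sheet.

\begin{fact}\label{trap}
Let $\phi:VZ\to VX$ be a $K$-embedding. Suppose that, for some $v,v'\in VT$ and $w\in W$, the vertex $\phi(v,i)$ is within distance $K$ of $(w,v',i)$ for both $i=0$ and $i=\lambda$. Then $\phi(VZ)\subseteq N_R(Z_w)$.
\end{fact}

Translating by $w^{-1}$, we may assume that $w=1$. Let $p$ be a vertex with $\phi p\notin Z$, so that $\phi p$ lies in a branch $X_L$. The $\Z$-coordinate is constant on $L$, so one of $(v',0)$ and $(v',\lambda)$ is at distance at least $\lambda/2>R+K$ from $L$. Hence there is $q\in\{(v,0),(v,\lambda)\}$ with $d(\phi q,L)>R$. A path of length at most $K$ joins $\phi q$ to $Z$. It is too short to meet $L$, so $\phi q\notin X_L$.

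Choose a two-way infinite path in $T$ through the $T$-coordinates of $p$ and $q$. Its product with $\Z$ is an isometrically embedded square grid in $Z$ containing $p$ and $q$. Colour each vertex of this grid according to whether or not its image is in $X_L$, and let $E$ be the set of its vertices with image in $N_K(L)$. The images of the endpoints of a mixed edge are joined by a path of length at most $K$, which must meet $L$. So these endpoints are in $E$. A $2$-chain in $E$ maps to a $2K$-chain in $N_{2K}(L)$, which has diameter at most $12K$ by \eqref{chain}. The original chain therefore has diameter at most $K(12K+K)=D$. By \eqref{grid}, one of $p$ and $q$ is within distance $D$ of $E$, and so has its image within distance $KD+K=R$ of $L$. This is not true of $q$. Hence $\phi p\in N_R(L)\subseteq N_R(Z)$, which proves \eqref{trap}.

\medskip

Suppose now that $f:VX\to\Gamma$ is a quasi-isometry to a Cayley graph of a group $\Gamma$, and let $\bar f$ be as in the Introduction. The group $\Gamma$ acts isometrically on its Cayley graph by left multiplication. For $g\in\Gamma$ define $\phi_g:VX\to VX$ by $\phi_g(p)=\bar f(gf(p))$. Choose an integer $K$ so large that every $\phi_g$ is a $K$-embedding, $\bar ff$ moves vertices by at most $K$, and both $f$ and $\bar f$ are at most $K$-to-one. This is possible because both graphs have bounded degree, and because an additive constant in the upper bound for $d(\phi_gp,\phi_gq)$ can be absorbed into the multiplicative one. Since $\Gamma$ acts freely on itself, we have the following.

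\begin{fact}\label{free}
For any $p,q\in VX$, at most $K$ elements $g\in\Gamma$ satisfy $\phi_g(p)=q$.
\end{fact}

Fix a level $L$ with $\Z$-coordinate $0$, and put $s=s_L$. To each $z=(v,0)\in L$ associate the ordered quadruple
\[
Q(z)=\big((1,v,0),\ (1,v,\lambda),\ (s,v,0),\ (s,v,\lambda)\big).
\]
Its terms are within distance $\lambda+1$ of $z$, so the quadruples $fQ(z)$ have bounded diameter. They therefore lie in a finite number $M$ of $\Gamma$-orbits.

Let $m$ be an integer with $2m>R+3K$, and let $c\subseteq L$ be a cell of rank $m$, with apex $(y,0)$. At least $2^m/M$ vertices of $c$ have their quadruples $fQ(z)$ in the same orbit. Let $z_0$ be one of these vertices, and put
\[
\Delta=\{g\in\Gamma\mid g\,fQ(z_0)=fQ(z)\text{ for some }z\in c\}.
\]
Since $g$ determines $f(z)=gf(z_0)$, and $f$ is at most $K$-to-one,
\begin{equation}\label{many}
|\Delta|\ge \frac{2^m}{KM}.
\end{equation}
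Choose $z_1\in L$ with $d(z_0,z_1)=4Km$, and let $\gamma$ be a geodesic in $Z$ from $z_0$ to $z_1$. Put
\[
\Sigma=N_{2\lambda}\big(\{(1,y,i)\mid |i|\le4K\lambda m\}\big)\subseteq VX .
\]

\begin{fact}\label{hit}
For every $g\in\Delta$, the map $\phi_g$ sends some vertex of $\gamma$ into $\Sigma$.
\end{fact}

Write $\phi=\phi_g$, and let $z\in c$ satisfy $g\,fQ(z_0)=fQ(z)$. Then $\phi$ takes each term of $Q(z_0)$ to within distance $K$ of the corresponding term of $Q(z)$. Applying \eqref{trap} to the restrictions of $\phi$ to the two sheets $Z$ and $Z_s$ gives
\[
\phi(Z)\subseteq N_R(Z),\qquad \phi(Z_s)\subseteq N_R(Z_s).
\]
The vertex $z_1$ lies in $Z$ and has a neighbour in $Z_s$. So $\phi z_1$ is joined to each of these sheets by a path of length at most $R+K$. Since $Z_s$ is inside $X_L$ and $Z$ is outside, one of the two paths meets $L$. Thus there is $z'\in L$ with $d(\phi z_1,z')\le R+K$. We also have $d(\phi z_0,z)\le K$ and $d(\phi z_0,\phi z_1)\ge4m-K$. Hence
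\[
d(z,z')\ge 4m-R-3K>2m,
\]
and so $z'\notin c$.

For each vertex $p$ of $\gamma$, choose a vertex of $Z$ within distance $R+K$ of $\phi p$, choosing $z$ for $z_0$ and $z'$ for $z_1$. Consecutive choices are within distance $2R+3K\le\lambda$. Joining them by geodesics in $Z$ gives a walk from $z$ to $z'$ of length at most $4K\lambda m$, all of whose vertices are within distance $2\lambda$ of $\phi(\gamma)$. Its projection to $T$ starts at a descendant of $y$ and ends at a vertex that is not one, so it passes through $y$. The walk starts with $\Z$-coordinate $0$, so it contains a vertex $(y,i)$ with $|i|\le4K\lambda m$. This proves \eqref{hit}.

The constants $K$, $\lambda$ and $M$ do not depend on $m$, and $X$ has degree $7$, so $|\Sigma|=O(m)$. Combining \eqref{free}, \eqref{many} and \eqref{hit} gives
\[
\frac{2^m}{KM}\le|\Delta|\le K\,(4Km+1)\,|\Sigma|=O(m^2),
\]
which is false for large $m$.

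So no quasi-isometry $f$ exists. The connected, $7$-regular, vertex transitive graph $X$ is thus inaccessible and quasi-isometric to no Cayley graph, and the theorem is proved.

\begin{thebibliography}{99}

\bibitem{BGT} O. Bensaid, A. Genevois and R. Tessera, {\it Coarse separation and large-scale geometry of wreath products}, arXiv:2401.18025.

\bibitem{DL} R. Diestel and I. Leader, {\it A conjecture concerning a limit of non-Cayley graphs}, J. Algebraic Combin. {\bf 14} (2001), 17--25.

\bibitem{D1} M. J. Dunwoody, {\it An inaccessible group}, Geometric Group Theory, Vol. 1 (Sussex, 1991), London Math. Soc. Lecture Note Ser. {\bf 181}, Cambridge Univ. Press, 1993, 75--78.

\bibitem{D2} M. J. Dunwoody, {\it An inaccessible graph}, Random Walks, Boundaries and Spectra, Progr. Probab. {\bf 64}, Birkh\"auser, 2011, 1--14; arXiv:1006.3852.

\bibitem{DJ} M. J. Dunwoody and J. M. Jones, {\it A group with strange decomposition properties}, J. Group Theory {\bf 1} (1998), 301--305.

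\bibitem{EFW} A. Eskin, D. Fisher and K. Whyte, {\it Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs}, Ann. of Math. (2) {\bf 176} (2012), 221--260.

\bibitem{GT} A. Genevois and R. Tessera, {\it Lamplighter-like geometry of groups}, arXiv:2401.13520.

\bibitem{MSW} L. Mosher, M. Sageev and K. Whyte, {\it Quasi-actions on trees II: Finite depth Bass--Serre trees}, Mem. Amer. Math. Soc. {\bf 214} (2011), no. 1008.

\bibitem{Se} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{SW} P. M. Soardi and W. Woess, {\it Amenability, unimodularity, and the spectral radius of random walks on infinite graphs}, Math. Z. {\bf 205} (1990), 471--486.

\bibitem{TW} C. Thomassen and W. Woess, {\it Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B {\bf 58} (1993), 248--268.

\bibitem{Ti} \'A. Tim\'ar, {\it Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. {\bf 141} (2013), 475--480.

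\bibitem{Wi} G. Wilkes, {\it On accessibility for pro-$p$ groups}, arXiv:1811.02329.

\bibitem{Wo} W. Woess, {\it Topological groups and infinite graphs}, Discrete Math. {\bf 95} (1991), 373--384.

\end{thebibliography}

\end{document}
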